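\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rp}{R_L^{\mathrm{prim}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Picard lattices of lifts of K3 surfaces]{A classification of the Picard lattices of lifts of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

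\begin{abstract}
Let $X$ be a K3 surface over an algebraically closed field of characteristic $p>0$. We determine which sublattices of $\Pic(X)$ are Picard lattices of projective lifts of $X$ to characteristic zero. The prime $p$, the height and the rank are arbitrary, and the sublattice need not be saturated. In finite height we also find the least ramification index of a lift with a given Picard lattice.

It follows that a finite abelian group is the torsion in the cokernel of specialization for some K3 surface over a number field, at a prime above $p$, if and only if it is a $p$-group with at most $11$ generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{On lifts with prescribed line bundles}
Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p>0$. Deligne proved in \cite{Del} that $X$ is the special fiber of a smooth projective scheme $\cX$ over the integers of a finite extension $K$ of $W(k)[1/p]$. For such a lift the specialization map
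\[
\Pic(\cX_{\overline K})\longrightarrow \Pic(X)
\]
is injective, and we call its image \emph{the Picard lattice of the lift}. The problem treated here is to find all sublattices $L\subseteq\Pic(X)$ which arise in this way.

Lieblich and Maulik showed that the whole Picard group lifts when $X$ has finite height (Corollary 4.2 of \cite{LM}). For odd $p$, Lieblich and Olsson showed that a \emph{saturated} sublattice containing an ample class occurs if $X$ has finite height or if the rank is at most $10$ (Proposition A.1 of \cite{LO}). Related lifting theorems are in \cite{Cha} and \cite{EO}. Bragg \cite{Bra} extended this theory to twisted K3 surfaces and gave criteria for the deformation space of several line bundles to be smooth.

\subsection{On the torsion in the cokernel of specialization}
The Picard lattice of a lift need not be saturated. The torsion of $\Pic(X)/L$ is a $p$-group (Proposition 3.6 of \cite{MP}). By a theorem of Raynaud \cite{Ray}, it vanishes when the ramification index $e$ of $K$ is less than $p-1$. Elsenhans and Jahnel \cite{EJ} used this vanishing to compute Picard numbers over $\Q$ from a single odd prime.

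For larger $e$ torsion does appear. Maulik and Poonen give an example for an abelian surface (Example 3.12 of \cite{MP}). Others come from the quasi-canonical lifts of Gross \cite{Gro}, and from those of ordinary K3 surfaces, whose deformation space is a formal torus (cf. \cite{Nyg}, \cite{Yu}). To our knowledge it was not known which groups occur, or which non-saturated sublattices occur for a given non-ordinary $X$.

\subsection{Classification of the Picard lattices}
Let $h\in\{1,\dots,10,\infty\}$ be the height of $X$, and let $\Lambda$ be the even unimodular lattice of signature $(3,19)$. For a sublattice $L\subseteq \Pic(X)$, let $A$ be the torsion subgroup of $\Pic(X)/L$.

\begin{Thm}[Theorem \ref{class}]\label{intro1}
A sublattice $L\subseteq\Pic(X)$ is the Picard lattice of a lift of $X$ if and only if the following conditions hold:
\begin{enumerate}[\upshape(a)]
\item $L$ contains an ample class;
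\item $A$ is a $p$-group generated by at most $h$ elements;
\item $L$ admits a primitive embedding into $\Lambda$.
\end{enumerate}
If $h<\infty$, then {\upshape(c)} follows from {\upshape(a)} and {\upshape(b)}.
\end{Thm}

It is not enough to lift $X$ together with $L$, since the lift may carry a larger lattice of the same rank. The lifts which carry $L$ are partitioned according to this overlattice, just as representations of a quadratic lattice are partitioned into primitive representations of its overlattices (cf. Section 3.1 of \cite{CY}). We must show that the part belonging to $L$ itself is not empty.

Following Artin \cite{Art}, we regard the obstruction to lifting a line bundle as a point of the formal Brauer group. We then require the obstructions coming from $A$ to form a level structure in the sense of Drinfeld \cite{Dri}. Adding one generator at a time, we describe the resulting locus by exactly $\operatorname{rank}L$ equations. When $X$ is supersingular, multiplication by $p$ vanishes on its formal Brauer group, so this locus passes through $X$ whatever $A$ is. Condition (c) forces it to reach characteristic zero.

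\subsection{The comparison between the torsion and the ramification index}
For a finite abelian $p$-group $A$ whose minimal number of generators is $d\le h$, put
\begin{equation}\label{eh}
e_h(A)=\begin{cases}\#A-\#(pA)&\text{if $d=h$};\\ \#A&\text{if $d<h$}.\end{cases}
\end{equation}

\begin{Thm}[Theorem \ref{ram}]\label{intro2}
Every lift with Picard lattice $L$ has ramification index $e\ge e_h(A)$. If $h<\infty$ and $L$ satisfies {\upshape(a)} and {\upshape(b)}, then some lift with Picard lattice $L$ has $e=e_h(A)$.
\end{Thm}

In particular $\#A\le ep/(p-1)$, which contains Raynaud's theorem for K3 surfaces. The theorem also covers the prime excluded in \cite{EJ}. For a K3 surface over $\Q$ with a smooth projective model at $2$, the group $A$ has order at most $2$, and it is trivial unless the reduction is ordinary.

\subsection{Applications}
\subsubsection{Supersingular K3 surfaces}
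For these surfaces condition (c) can be checked at $p$ alone, and we obtain the following.

\begin{Thm}[Theorem \ref{ss}]
Let $X$ be supersingular with Artin invariant $\sigma$. The groups $A$ arising from lifts of $X$ are exactly the finite abelian $p$-groups with at most $11$ generators. The Picard numbers of the lifts of $X$ are exactly $1,\dots,21-\sigma$.
\end{Thm}

\subsubsection{K3 surfaces over number fields}
When $k=\overline\F_p$, the lifts in Theorem \ref{intro1} can be chosen over number fields (Theorem \ref{nf}). This gives the next result.

\begin{Thm}[Corollary \ref{nfcor}]
A finite abelian group is the torsion in the cokernel of specialization for some K3 surface over a number field, with a smooth projective model at a prime above $p$, if and only if it is a $p$-group with at most $11$ generators.
\end{Thm}

\subsection{Speculation}
For supersingular $X$ we prove only the lower bound in Theorem \ref{intro2}. We expect the least ramification index to depend on the quadratic form of $L$ as well as on $A$. We also expect Theorem \ref{intro1} to have an analogue for special endomorphisms on orthogonal Shimura varieties. Neither statement is proved here.

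\subsection{Organization}
Section \ref{not} collects notation and quoted results. We construct the primitive deformation ring in Section \ref{def} and study its geometry in Section \ref{flat}. Theorems \ref{intro1} and \ref{intro2} are proved in Sections \ref{secclass} and \ref{secram}. Sections \ref{secss} and \ref{secnf} contain the applications.

\section{Notations}\label{not}
\begin{itemize}
\item Let $W=W(k)$ and $N=\Pic(X)$. The height $h$ of $X$ is that of its formal Brauer group, and $X$ is \emph{supersingular} if $h=\infty$.
\item A \emph{lift} of $X$ is a smooth projective scheme $\cX$ over the ring of integers $\fo$ of a finite extension $K$ of $W[1/p]$, with an isomorphism $\cX\otimes k\cong X$. Its ramification index $e$ is the normalized valuation of $p$ in $\fo$.
\item For a sublattice $L\subseteq N$ we put
\[
r=\operatorname{rank}L,\qquad M=N\cap \Q L,\qquad A=M/L,\qquad d=\dim_{\F_p}A[p].
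\]
The letters (a), (b), (c) always refer to Theorem \ref{intro1}. Under (a), the lattice $L$ has signature $(1,r-1)$ by the Hodge index theorem.
\item An embedding of lattices preserves the bilinear forms. It is \emph{primitive} if its cokernel is torsion-free. We write $L_\ell=L\otimes\Z_\ell$, and $L(p)$ for $L$ with its form multiplied by $p$. The hyperbolic plane is denoted by $U$.
\item Let $R\cong W[[t_1,\dots,t_{20}]]$ be the universal deformation ring of $X$ (cf. \cite{Del}), with maximal ideal $\m$. A \emph{test ring} is a complete noetherian local ring $S$ with residue field $k$, together with a local homomorphism $R\to S$ inducing the identity on $k$. Its maximal ideal is $\m_S$, and the induced formal deformation of $X$ is $X_S$.
\item For a K3 surface $Y$ over an algebraically closed field, $s(Y)$ is the dimension of the span of $c_1(\Pic Y)$ in $H^1(Y,\Omega^1)$.
\end{itemize}

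\begin{Rmk}\label{facts}
We will use the following known results. In (1) and (2), $Y$ is a K3 surface over an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item The Hodge spectral sequence of $Y$ degenerates. The module $H^2_{\rm cris}(Y)$ is free of rank $22$ and unimodular, and its reduction modulo $p$ is $H^2_{\rm dR}(Y)$. The Chern class map $\Pic(Y)/p\to H^2_{\rm dR}(Y)$ is injective (\cite{Del}, \cite{Ogu}).
\item If $Y$ is supersingular, then $P=\Pic(Y)$ has rank $22$ (\cite{Mau}, \cite{Cha}, \cite{Mad}, \cite{KM}, \cite{IIK}). Moreover $P^\vee/P\cong(\Z/p)^{2\sigma}$, where $1\le\sigma\le10$ is the \emph{Artin invariant}. If $p=2$, then $x^2\in\Z$ for every $x\in P^\vee$ (\cite{Art}, \cite{RS}).
\item The height is upper semicontinuous in families (\cite{Art}). Polarized K3 surfaces of a fixed degree form a Deligne--Mumford stack of finite type over $\Z$. The relative Picard functor of a family of K3 surfaces is an unramified algebraic space over the base (\cite{Riz}).
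\item There are two even unimodular $\Z_\ell$-lattices of each even rank $2t>0$, and they are distinguished by their determinants modulo squares of units. Such a lattice is $U^t_\ell$ exactly when $x^2/2$ vanishes on a $t$-dimensional subspace of its reduction modulo $\ell$ (cf. Chapter IX of \cite{OM}).
\end{enumerate}
\end{Rmk}

\section{Primitive deformation rings}\label{def}

\subsection{The obstruction homomorphism}
The next statement goes back to Artin \cite{Art} and Artin--Mazur \cite{AM}. We recall the construction because we will compute with it.

\begin{Prop}\label{ob}
There are a one-dimensional commutative formal group law $F$ over $R$, which reduces to the formal Brauer group of $X$, and a homomorphism
\[
N\longrightarrow F(\m),\qquad \xi\longmapsto f_\xi,
\]
with the following property. For every test ring $S$, the map $\Pic(X_S)\to N$ is injective and its image is $\{\xi : f_\xi=0\text{ in }S\}$.
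\end{Prop}

\begin{proof}
Let $\cO$ be the structure sheaf of $X_R$. For a commutative nilpotent (non-unital) $R$-algebra $B$ of finite length, put
\[
G(B)=1+\cO\otimes_RB,\qquad \Phi(B)=H^2(X,G(B)).
\]
The functor $G$ is exact by flatness. Every $B\ne0$ has an ideal $J\cong k$ with $BJ=0$, and $G(J)\cong\cO_X$. Since $H^1(X,\cO_X)=0$ and $\dim X=2$, it follows that $H^1(X,G(B))=0$ and that $\Phi$ is exact.

Hence a generator of $\Phi(Tk[T]/(T^2))=H^2(X,\cO_X)$ lifts to an element
\[
\gamma(T)\in\varprojlim_n\Phi\bigl(T(R/\m^n)[T]/(T^n)\bigr).
\]
Substitution for $T$ gives natural maps $\gamma:B\to\Phi(B)$. Addition $B\times J\to B$ is an algebra homomorphism and $\Phi$ commutes with finite products, so $\gamma(b+j)=\gamma(b)\gamma(j)$ for $j\in J$. As $\gamma$ is bijective on $J$, it is bijective on $B$ by induction on the length. The formula $\gamma(F(T_1,T_2))=\gamma(T_1)\gamma(T_2)$ now defines $F$. On $k$-algebras, $\Phi$ is the formal Brauer group of $X$.

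For artinian $S$, the exact sequence $1\to G(\m_S)\to\cO_{X_S}^\times\to\cO_X^\times\to1$ gives an exact sequence
\[
0\longrightarrow\Pic(X_S)\longrightarrow N\longrightarrow\Phi(\m_S)=F(\m_S),
\]
functorial in $S$. Taking $S=R/\m^n$ defines $f_\xi$, and the assertion follows by passing to the limit.
\end{proof}

\begin{Rmk}\label{kernel}
Let $\cX$ be a lift over $\fo$, and let $\fo'$ be the ring of integers of a finite extension $K'/K$. Then $\Pic(\cX_{K'})=\Pic(\cX_{\fo'})=\Pic(X_{\fo'})$, by smoothness and Grothendieck's existence theorem. Since $\fo\subseteq\fo'$, the Picard lattice of $\cX$ is the kernel of $N\to F(\m_\fo)$. Conversely, if $\fo$ is a test ring for which this kernel contains an ample class, then $X_\fo$ algebraizes to a lift.
\end{Rmk}

Let $[p](T)$ be multiplication by $p$ in $F$, and let $v_j\in R$ be its coefficient of $T^{p^j}$. Then $v_0=p$ and $v_j\in\m$ for $j<h$, while $v_h$ is a unit if $h<\infty$. We will often use that $x-_Fy$ is a unit times $x-y$.

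\subsection{Inductive equations}
Assume that $L$ satisfies (b). Choose a basis $\eta_1,\dots,\eta_r$ of $M$ and integers $m_1,\dots,m_d\ge1$ such that $L$ has the basis
\[
p^{m_1}\eta_1,\dots,p^{m_d}\eta_d,\ \eta_{d+1},\dots,\eta_r.
\]
The elements $\zeta_i=p^{m_i-1}\eta_i$, $1\le i\le d$, give a basis of $A[p]$. For $0\le j\le d$, put
\[
P_j(T)=\prod_{0\le c_1,\dots,c_j<p}\bigl(T-f_{c_1\zeta_1+\cdots+c_j\zeta_j}\bigr),
\]
so that $P_0=T$. Let $g_j(T)\in R[[T]]$ be the quotient in the Weierstrass division of $[p](T)$ by $P_j(T)$. The remainder need not be zero. We put
\[
E_{j+1}=g_j(f_{\zeta_{j+1}})\qquad(0\le j<d).
\]
Modulo the ideal $I=(f_{\eta_1},\dots,f_{\eta_d})$ we have $P_j=T^{p^j}$. Therefore
\begin{equation}\label{cong}
E_{j+1}\equiv v_j \pmod I.
\end{equation}
Since $d\le h$, all of $E_1,\dots,E_d$ lie in $\m$.

\begin{Def}
The \emph{deformation ring} and the \emph{primitive deformation ring} of $(X,L)$ are
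\[
R_L=R/(f_\xi:\xi\in L),\qquad \Rp=R/(E_1,\dots,E_d,f_{\eta_{d+1}},\dots,f_{\eta_r}).
\]
The first ring is defined for every sublattice $L$.
\end{Def}

The $E_j$ are the equations which Drinfeld used for formal groups of finite height in Section 4 of \cite{Dri}. The first one satisfies $f_{\zeta_1}E_1=f_{p\zeta_1}$, so it is an analogue of the difference divisors of \cite{Ter}.

\begin{Lem}\label{domain}
Let $S$ be a test ring which is a domain, and assume that $R\to S$ factors through $\Rp$. Then $f_\xi=0$ in $S$ for all $\xi\in L$. If $p\neq0$ in $S$, then the induced homomorphism $A\to F(\m_S)$ is injective.
\end{Lem}

\begin{proof}
We work over $S$, and show by induction on $j$ that $f_{p\zeta_i}=0$ for $i\le j$ and that $P_j$ divides $[p]$. This is clear for $j=0$. Assume it for some $j<d$. Then $[p]=P_jg_j$, and $y=f_{\zeta_{j+1}}$ is a root of $g_j$. Thus $f_{p\zeta_{j+1}}=[p](y)=0$. For $i=j,j+1$ we therefore have a homomorphism
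\[
\varphi_i:\F_p^i\longrightarrow F(\m_S),\qquad c\longmapsto f_{c_1\zeta_1+\cdots+c_i\zeta_i}.
\]
The roots of $P_i$ are the elements of its image, each with multiplicity $\#\ker\varphi_i$. They are all roots of $[p]$.

If $[p]=0$, there is nothing more to prove. Otherwise the order of vanishing of $[p]$ at $0$ is a power $p^n$, with $n=0$ if $p\ne0$ in $S$. Every root $x\in\m_S$ has the same multiplicity $p^n$, because $[p](T)=[p](T-_Fx)$. As $S$ is a domain, $P_i$ divides $[p]$ if and only if $\#\ker\varphi_i\le p^n$.

If $y$ is not in the image of $\varphi_j$, then $\#\ker\varphi_{j+1}=\#\ker\varphi_j\le p^n$. If $y$ is in the image, then it is a root of both $P_j$ and $g_j$, so $\#\ker\varphi_j<p^n$. In this case $\#\ker\varphi_{j+1}=p\cdot\#\ker\varphi_j\le p^n$. This completes the induction.

We have shown that $f$ vanishes on a basis of $L$. If $p\ne0$ in $S$, then $n=0$, so $\varphi_d$ is injective. Thus $A\to F(\m_S)$ is injective on $A[p]$, and hence on $A$.
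\end{proof}

\section{Flatness and regularity}\label{flat}

\subsection{Local parameters in finite height}
The following proposition is essentially contained in the work of van der Geer and Katsura \cite{GK}, and its first assertion is their Proposition 10.3. We give a proof of the form we need, valid for every $p$. It uses the Cartier operator, as they do.

\begin{Prop}\label{param}
Assume that $h<\infty$, and let $\xi_1,\dots,\xi_\rho$ be a basis of $N$. Then $s(X)=\rho$, and the elements
\[
v_0,\dots,v_{h-1},\ f_{\xi_1},\dots,f_{\xi_\rho}
\]
are linearly independent in $\m/\m^2$.
\end{Prop}

\begin{proof}
We use \v Cech cochains for an affine cover of $X$, with differential $\partial$. All series are truncated at a sufficiently high power of $T$.

\emph{Step 1: classes attached to $[p]$.}
Let $z(T)=1+\sum z_nT^n$ be a $2$-cocycle on $X$ representing $\gamma(T)$ modulo $\m$. We identify $H^2(X,\cO_X)$ with $k$ by $[z_1]=1$. The cocycle $z^{(p)}(T)=1+\sum z_n^pT^n$ satisfies $z^{(p)}(T^p)=z(T)^p$. Hence its class is $\gamma(u(T))$, where $u(T^p)=[p](T)$ over $k$. With $q=p^{h-1}$, we get
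\begin{equation}\label{zb}
z^{(p)}(T)=z(u(T))\cdot\partial b(T),\qquad u(T)=\alpha T^q+\cdots,\quad \alpha\ne0,
\end{equation}
for a $1$-cochain $b(T)=1+\sum b_nT^n$.

Write $\dlog b=\sum\beta_nT^n$, where only the variables of $X$ are differentiated. The $\beta_n$ are cochains in the sheaf $Z\Omega$ of closed $1$-forms. Factoring $b=\prod_m(1-a_mT^m)$ gives $\beta_n=-\sum_{m\mid n}a_m^{n/m-1}\,\mathrm{d}a_m$. Thus the Cartier operator $C$ satisfies $C\beta_{pn}=\beta_n$. Applying $\dlog$ to (\ref{zb}) gives
\begin{equation}\label{beta}
\partial\beta_n=0\quad(n<q),\qquad \partial\beta_q=-\alpha\,\mathrm{d}z_1.
\end{equation}
Let $\omega_i\in H^1(Z\Omega)$ be the class of $\beta_{p^{i-1}}$ for $1\le i\le h-1$, and let $\delta_j\in H^1(Z\Omega)$ be the class $\dlog\xi_j$. A bar denotes the image in $H^1(\Omega^1)$. Then
\[
C\omega_{i+1}=\bar\omega_i\quad(1\le i\le h-2),\qquad C\delta_j=\bar\delta_j=c_1(\xi_j).
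\]

\emph{Step 2: the classes $\bar\omega_i,\bar\delta_j$ are linearly independent.}
Let $B\Omega$ be the sheaf of exact $1$-forms. We use the exact sequences
\[
0\to\cO_X\xrightarrow{\rm Fr}\cO_X\xrightarrow{\rm d}B\Omega\to0,\qquad
0\to B\Omega\to Z\Omega\xrightarrow{C}\Omega^1\to0.
\]
If $h=1$, then (\ref{zb}) shows that Fr is bijective on $H^2(\cO_X)$. Thus $H^1(B\Omega)=0$, and $C$ is injective on $H^1(Z\Omega)$.

If $h\ge2$, then $z_1^p=\partial b_1$. Thus $H^1(B\Omega)$ is spanned by the class of $\mathrm{d}b_1=\beta_1$, and the kernel of $C$ on $H^1(Z\Omega)$ is $k\omega_1$. Also $[\mathrm{d}z_1]\ne0$ in $H^2(B\Omega)$. By (\ref{beta}), the connecting map of the second sequence does not kill $\bar\omega_{h-1}$. So $\bar\omega_{h-1}$ lies outside the subspace $C(H^1(Z\Omega))$, which contains the other $\bar\omega_i$ and all $\bar\delta_j$.

Consider a relation $\sum\lambda_i\bar\omega_i+\sum\mu_j\bar\delta_j=0$. We have just seen that it does not involve $\bar\omega_{h-1}$. The class
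\[
y=\sum_{i\le h-2}\lambda_i^p\omega_{i+1}+\sum_j\mu_j^p\delta_j
\]
is killed by $C$. Hence $y=0$ if $h=1$, and $y=\lambda\omega_1$ for some $\lambda$ if $h\ge2$. Taking images in $H^1(\Omega^1)$ gives a new relation, in which $\bar\omega_{i+1}$ has the coefficient $\lambda_i^p$. If some $\lambda_i$ were nonzero, iteration would give a relation involving $\bar\omega_{h-1}$. Therefore no relation involves any $\bar\omega_i$. In particular $y=0$ in all cases.

The space of relations $(\mu_j)$ is now stable under $\mu_j\mapsto\mu_j^p$, so it is spanned by vectors with entries in $\F_p$. For such a vector, $y=0$ says that $\sum\mu_j\delta_j=0$ in $H^1(Z\Omega)$. Then $\sum\mu_j\xi_j$ has trivial de Rham Chern class, and $\mu=0$ by Remark \ref{facts}.(1). This proves the independence, and in particular $s(X)=\rho$.

\emph{Step 3: derivatives.}
Let $\tau:R\to k[\epsilon]$ be a local $W$-homomorphism, where $\epsilon^2=0$. Choose $k$-algebra sections $\phi_i$ of $\cO_{X_{k[\epsilon]}}\to\cO_X$ on the open sets of the cover. Then $\phi_j-\phi_i=\epsilon\theta_{ij}$, where $(\theta_{ij})$ represents the Kodaira--Spencer class $\theta\in H^1(T_X)$. A $1$-cochain of units $a$ lifts to $\tilde a_{ij}=\phi_i(a_{ij})$, and
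\begin{equation}\label{ks}
(\partial\tilde a)_{ijl}=\phi_i\bigl((\partial a)_{ijl}\bigr)\cdot\bigl(1+\epsilon\langle\theta_{ij},\dlog a_{jl}\rangle\bigr).
\end{equation}
Taking for $a$ a cocycle which represents $\xi_j$, we obtain $\tau(f_{\xi_j})=\epsilon\,\theta\cup\bar\delta_j$.

Next choose a cocycle $z'(T)$ on $X_{k[\epsilon]}$ which lifts $z(T)$ and represents $\gamma(T)$. Since $\epsilon^p=0$, we have $(z')^{(p)}_{ijl}=\phi_i(z^{(p)}_{ijl})$. Modulo $T^q$ we have $z^{(p)}=\partial b$. By (\ref{ks}) with $a=b$, the class of $(z')^{(p)}$ modulo $T^q$ is therefore $\gamma\bigl(-\epsilon\sum_{n<q}(\theta\cup\beta_n)T^n\bigr)$. Replacing $T$ by $T^p$ gives
\[
\tau([p](T))\equiv-\epsilon\sum_{n<q}(\theta\cup\beta_n)T^{pn}\pmod{T^{p^h}}.
\]
Thus $\tau(v_i)=-\epsilon\,\theta\cup\bar\omega_i$ for $1\le i\le h-1$.

Every $\theta$ occurs, and the pairing $H^1(T_X)\times H^1(\Omega^1)\to H^2(\cO_X)$ is perfect. By Step 2, the elements $v_1,\dots,v_{h-1},f_{\xi_1},\dots,f_{\xi_\rho}$ are independent in $\m/(\m^2,p)$. Since $v_0=p\notin\m^2$, the proposition follows.
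\end{proof}

\subsection{A bound for the Artin invariant}

\begin{Lem}\label{artin}
Let $Y$ be a supersingular K3 surface with Artin invariant $\sigma$. Let $L$ be a nondegenerate lattice of rank $r$ which embeds into $\Pic(Y)$ and embeds primitively into $\Lambda$. Then
\[
r\le21-\sigma\le s(Y).
\]
\end{Lem}

\begin{proof}
Put $P=\Pic(Y)$. By Remark \ref{facts}.(1)--(2), the span of $P$ has colength $\sigma$ in $H^2_{\rm cris}(Y)$. Its span in $H^2_{\rm dR}(Y)$ therefore has dimension at least $22-\sigma$. This span lies in ${\rm Fil}^1$, and ${\rm Fil}^1\to H^1(\Omega^1)$ has a one-dimensional kernel. This proves the second inequality.

Put $t=22-r$, and suppose that $\sigma\ge t$. Write $L_p=L_1\perp L_2$, where $L_1$ is unimodular and the bilinear form of $L_2$ is divisible by $p$. Let $n$ be the rank of $L_2$. The two embeddings give
\[
\Lambda_p=L_1\perp\Lambda',\qquad P_p=L_1\perp P',
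\]
where $\Lambda'$ and $P'$ have rank $n+t$ and both contain $L_2$. By primitivity, $L_2/pL_2$ is a totally isotropic subspace of the nondegenerate space $\Lambda'/p\Lambda'$. Hence $n\le t$. The discriminant group of $P'$ is $(\Z/p)^{2\sigma}$, so $2\sigma\le n+t$.

It follows that $n=t=\sigma$ and that $P'=P''(p)$ with $P''$ unimodular. The lattice $P''$ is even; for $p=2$ this is the last assertion of Remark \ref{facts}.(2). Consequently $x^2/2\in p\Z_p$ for every $x\in L_2$, and $\Lambda'\cong U_p^t$ by Remark \ref{facts}.(4).

Since $\det\Lambda=-1$ and $\det P=-p^{2\sigma}$, the determinants of $P''$ and $\Lambda'$ agree modulo squares of units. Thus $P'\cong U_p^t(p)$, which has an even unimodular overlattice. As $P$ is unimodular away from $p$, we obtain an even unimodular lattice of signature $(1,21)$. This is impossible because $8\nmid20$. Hence $\sigma\le t-1$.
\end{proof}

\subsection{The dimension of the deformation rings}
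We deduce flatness from a dimension count, which is the method of \cite{Del}, \cite{LO} and \cite{Cha}.

Let $L$ be a nondegenerate lattice with a chosen vector $\lambda$ of positive square. Let $\cM_L$ be the stack of K3 surfaces with a homomorphism from $L$ to the relative Picard functor which preserves intersection numbers and makes $\lambda$ ample. By Remark \ref{facts}.(3), it is a Deligne--Mumford stack, locally of finite type over $\Z$. When $L\subseteq N$ satisfies (a), we take $\lambda$ ample. By Proposition \ref{ob}, the complete local ring of $\cM_L\otimes W$ at $X$ is then $R_L$.

\begin{Prop}\label{dim}
Assume that $L$ satisfies {\upshape(a)}.
\begin{enumerate}
\item Every nonzero $p$-torsion-free quotient of $R_L$ has dimension at most $21-r$.
\item If $h<\infty$ or if $L$ satisfies {\upshape(c)}, then $\dim R_L/pR_L\le20-r$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\kappa$ be an algebraically closed field, and let $Z$ be a reduced irreducible component of an \'etale chart of $\cM_L\otimes\kappa$. Let $Y$ be the K3 surface over an algebraic closure $\kappa'$ of $\kappa(Z)$. We claim that
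\begin{equation}\label{dimZ}
\dim Z\le20-s(Y).
\end{equation}
Put $P=\Pic(Y)$. The pair $(Y,P)$ spreads out over an integral $\kappa$-variety $Z'$ which is quasi-finite and dominant over $Z$. The resulting morphism $Z'\otimes\kappa'\to\cM_P\otimes\kappa'$ is quasi-finite, and its image contains $(Y,P)$. Hence $\dim Z$ is at most the dimension of the tangent space of $\cM_P\otimes\kappa'$ at $(Y,P)$. This space is the annihilator of $c_1(P)$ in $H^1(T_Y)$, which proves (\ref{dimZ}).

In characteristic zero, $s(Y)=\operatorname{rank}P\ge r$ by Hodge theory. So the flat closure of the generic fiber of $\cM_L\otimes W$ has dimension at most $21-r$. Its complete local ring at $X$, if it contains $X$, is the largest $p$-torsion-free quotient of $R_L$. Otherwise that quotient is zero. This proves (1).

For (2), let $\kappa=k$ and let $Z$ pass through $X$. If $Y$ has finite height, then $s(Y)\ge r$ by Proposition \ref{param} applied to $Y$. If $Y$ is supersingular, then so is $X$. In that case (c) holds by assumption, and $s(Y)\ge r$ by Lemma \ref{artin}. Now apply (\ref{dimZ}).
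\end{proof}

\begin{Thm}\label{ring}
Assume that $L$ satisfies {\upshape(a)} and {\upshape(b)}, and also {\upshape(c)} if $h=\infty$. Then $\Rp$ is a nonzero complete intersection of dimension $21-r$, flat over $W$.

If $h<\infty$, then $\Rp$ is regular, and $f_{\eta_1},\dots,f_{\eta_d},v_d,\dots,v_{h-1}$ form part of a regular system of parameters of it.
\end{Thm}

\begin{proof}
By Lemma \ref{domain}, every prime ideal of $\Rp$ contains $f_\xi$ for all $\xi\in L$. Hence $\dim\Rp/p\Rp\le20-r$ by Proposition \ref{dim}.(2). The ring $R$ is regular of dimension $21$, and the $r+1$ elements
\[
E_1,\dots,E_d,\ f_{\eta_{d+1}},\dots,f_{\eta_r},\ p
\]
lie in $\m$. They therefore form a regular sequence, which proves the first assertion.

Let $h<\infty$. Since $M$ is saturated, the $\eta_i$ extend to a basis of $N$. By Proposition \ref{param} and (\ref{cong}), the elements $E_1,\dots,E_d,v_d,\dots,v_{h-1},f_{\eta_1},\dots,f_{\eta_r}$ are independent in $\m/\m^2$. This proves the second assertion.
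\end{proof}

\section{Classification of the Picard lattices}\label{secclass}
It remains to choose a point of $\operatorname{Spec}\Rp$ in characteristic zero at which the Picard number does not jump.

\begin{Prop}\label{point}
Keep the assumptions of Theorem \ref{ring}, and put $n=20-r$. Let $p,s_1,\dots,s_n$ be a system of parameters of $\Rp$. There are $w_1,\dots,w_n\in p^2W$ such that the ring
\[
S=\Rp/(s_1-w_1,\dots,s_n-w_n)
\]
is nonzero, finite and free over $W$, and such that every $W$-homomorphism from $S$ to the ring of integers $\fo$ of a finite extension of $W[1/p]$ defines a lift with Picard lattice $L$.
\end{Prop}

\begin{proof}
The ring $\Rp$ is Cohen--Macaulay, so it is finite and free over the power series ring $D=W[[s_1,\dots,s_n]]$.

Let $\xi\in N\setminus M$, and let $\mathfrak q$ be a minimal prime of $\Rp$. The domain $\Rp/\mathfrak q$ is $p$-torsion-free of dimension $21-r$. If $f_\xi$ were in $\mathfrak q$, this domain would be a quotient of $R_{L+\Z\xi}$ by Lemma \ref{domain}. That contradicts Proposition \ref{dim}.(1), since $L+\Z\xi$ has rank $r+1$. As $\Rp$ has no embedded primes, $f_\xi$ is not a zero divisor. Hence its norm to $D$ is nonzero.

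The zero set of a nonzero element of $D$ is closed and nowhere dense in $(p^2W)^n$. Since $N$ is countable, Baire's theorem gives a point $w$ at which none of these norms vanishes. For this $w$, the ring $S$ is nonzero, finite and free over $W$, and every $f_\xi$ with $\xi\notin M$ is a unit of $S[1/p]$.

For any $S\to\fo$, the kernel of $N\to F(\m_\fo)$ is thus contained in $M$. Its intersection with $M$ is $L$ by Lemma \ref{domain}. We conclude by Remark \ref{kernel}.
\end{proof}

\begin{Thm}\label{class}
A sublattice $L\subseteq N$ is the Picard lattice of a lift if and only if it satisfies {\upshape(a)}, {\upshape(b)} and {\upshape(c)}. If $h<\infty$, then {\upshape(a)} and {\upshape(b)} imply {\upshape(c)}.
\end{Thm}

\begin{proof}
Let $L$ be the Picard lattice of a lift over $\fo$. Projectivity gives (a). By Remark \ref{kernel}, the group $N/L$ embeds into $F(\m_\fo)$. Integers prime to $p$ act invertibly on $F(\m_\fo)$, and if $h<\infty$ then $[p]$ has at most $p^h$ roots in $\m_\fo$. This gives (b). By the Lefschetz principle, $L$ is the Picard lattice of a complex K3 surface, which gives (c).

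Conversely, assume (a) and (b), and also (c) if $h=\infty$. By Theorem \ref{ring}, the element $p$ extends to a system of parameters of $\Rp$. The ring $S$ of Proposition \ref{point} has a homomorphism to some $\fo$, and this gives the required lift. When $h<\infty$, condition (c) then follows from the first part.
\end{proof}

\section{Comparison: the torsion and the ramification index}\label{secram}
The lower bound and its sharpness come from one identity. It is a version of the familiar computation of the valuations of torsion points of a formal group.

Let $S$ be a test ring which is a domain with $p\ne0$. Assume that $f$ vanishes on $L$ in $S$ and induces an injection $a\mapsto x_a$ of $A$ into $F(\m_S)$. We can then write
\begin{equation}\label{factor}
[p](T)=g(T)\prod_{a\in A[p]}(T-x_a),\qquad g\in S[[T]].
\end{equation}
Comparing the coefficients of $T^{p^d}$ shows that, for every $a\in A$,
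\begin{equation}\label{gv}
g(x_a)\equiv g(0)\equiv v_d\pmod{IS}.
\end{equation}

\begin{Lem}\label{val}
Let $\nu$ be a discrete valuation of the fraction field of $S$ which is nonnegative on $S$. For each $b\in pA$ choose $a(b)\in A$ with $p\,a(b)=b$, taking $a(0)=0$. Then
\[
\nu(p)=\sum_{a\in A\setminus pA}\nu(x_a)+\sum_{b\in pA}\nu\bigl(g(x_{a(b)})\bigr).
\]
\end{Lem}

\begin{proof}
For $b\ne0$, substituting $T=x_{a(b)}$ in (\ref{factor}) gives
\[
\nu(x_b)=\nu\bigl(g(x_{a(b)})\bigr)+\sum_{pa=b}\nu(x_a).
\]
The coefficients of $T$ in (\ref{factor}) give
\[
\nu(p)=\nu(g(0))+\sum_{pa=0,\ a\ne0}\nu(x_a).
\]
In the sum of these equations, each nonzero $a\in A$ occurs once on the right. Cancelling the terms $\nu(x_b)$ with $0\ne b\in pA$ gives the result.
\end{proof}

\begin{Thm}\label{ram}
A lift with Picard lattice $L$ has $e\ge e_h(A)$. If $h<\infty$ and $L$ satisfies {\upshape(a)} and {\upshape(b)}, then equality holds for some lift with Picard lattice $L$.
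\end{Thm}

\begin{proof}
Apply Lemma \ref{val} to $S=\fo$ with its normalized valuation. Each $\nu(x_a)$ is at least $1$. If $d<h$, then each $\nu(g(x_a))$ is at least $1$ as well, by (\ref{gv}). This proves the inequality.

Now let $h<\infty$, and let $L$ satisfy (a) and (b). By Theorem \ref{ring} and Lemma \ref{domain}, we may apply Lemma \ref{val} to the regular local ring $\Rp$. We take for $\nu$ the order with respect to its maximal ideal $\mathfrak n$.

An element $a\in A\setminus pA$ is represented by $\sum_{i\le d}c_i\eta_i$ with some $c_i$ prime to $p$. We have $x_a\equiv\sum c_if_{\eta_i}$ modulo $\mathfrak n^2$, so $\nu(x_a)=1$ by Theorem \ref{ring}. The same theorem and (\ref{gv}) show that, for every $a\in A$, $\nu(g(x_a))=1$ if $d<h$ and $\nu(g(x_a))=0$ if $d=h$. Therefore
\[
\nu(p)=e_h(A).
\]

Since $k$ is infinite, we can choose regular parameters $s_0,\dots,s_n$ of $\Rp$ such that the initial form of $p$ does not vanish at $(1,0,\dots,0)$. Then $\Rp/(p,s_1,\dots,s_n)$ has length $e_h(A)$. Let $S$ be the ring given by Proposition \ref{point} for $s_1,\dots,s_n$. As $w_i\in\mathfrak n^2$, the ring $S$ is regular of dimension one. Moreover $S/pS=\Rp/(p,s_1,\dots,s_n)$. Thus $S$ is a discrete valuation ring, finite over $W$, with ramification index $e_h(A)$. We take $\fo=S$.
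\end{proof}

\section{Application 1: Supersingular K3 surfaces}\label{secss}
In this section $X$ is supersingular with Artin invariant $\sigma$. We first reduce (c) to a condition at $p$ by a standard genus argument.

\begin{Lem}\label{local}
Assume that $L$ satisfies {\upshape(a)} and {\upshape(b)} and that $r\le20$. Then {\upshape(c)} holds if and only if $L_p$ embeds primitively into $U_p^{11}$.
\end{Lem}

\begin{proof}
By Remark \ref{facts}.(2) and (4), we have $\Lambda_p\cong U_p^{11}$ and $N_\ell\cong\Lambda_\ell$ for $\ell\ne p$. So the condition is necessary.

Assume that it holds. For $\ell\ne p$, the lattice $L_\ell$ is primitive in $N_\ell$. Thus $L_\ell$ embeds primitively into $\Lambda_\ell$ for every prime $\ell$. There is also an embedding over $\mathbb R$, since $r\le20$. By the Hasse--Minkowski theorem we may assume that $L\subset\Lambda\otimes\Q$. By Witt's theorem, for each $\ell$ there is a lattice $\Lambda'_\ell\cong\Lambda_\ell$ in $\Lambda\otimes\Q_\ell$ which contains $L_\ell$ primitively. For almost all $\ell$ we can take $\Lambda'_\ell=\Lambda_\ell$. These are the completions of an even unimodular lattice of signature $(3,19)$, which contains $L$ primitively and is isomorphic to $\Lambda$.
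\end{proof}

We will also use that every nondegenerate even $\Z_p$-lattice of rank $n$ embeds primitively into $U_p^n$. For a proof which includes $p=2$, see Lemma 3.4 of \cite{CY}.

\begin{Thm}\label{ss}
\begin{enumerate}
\item For any lift of any K3 surface, $A$ has at most $11$ generators. Every finite abelian $p$-group with at most $11$ generators occurs for a lift of the supersingular surface $X$.
\item The surface $X$ has a lift with Picard number $\rho$ if and only if $1\le\rho\le21-\sigma$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Let $L$ be the Picard lattice of a lift of any K3 surface. The kernel of $L/pL\to M/pM$ has dimension $d$, and it lies in the radical of $L/pL$. By (c), $L/pL$ is an $r$-dimensional subspace of the nondegenerate space $\Lambda/p\Lambda$. Therefore $d\le\min(r,22-r)\le11$.

Conversely, let $A$ be a finite abelian $p$-group with at most $11$ generators. Choose a saturated $M\subset N$ of rank $11$ containing an ample class, and choose $L\subseteq M$ with $M/L\cong A$. Then $L_p$ embeds primitively into $U_p^{11}$. Now apply Lemma \ref{local} and Theorem \ref{class}.

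(2) The bound follows from Lemma \ref{artin}. For the converse, the radical of $N/pN$ has dimension $2\sigma$. Choose $21-\sigma$ elements of $N$ whose reductions are independent and whose span modulo $p$ contains a complement of the radical. After adding a large multiple of $p$ times an ample class, the first element is ample. Let $L$ be the saturation of their span.

We can write $L_p=L_1\perp L_2$, with $L_1$ unimodular of rank $22-2\sigma$ and $L_2$ of rank $\sigma-1$. Hence $L_p$ embeds primitively into the even unimodular lattice $L_1\perp U_p^{\sigma-1}$ of rank $20$. The latter is an orthogonal summand of $U_p^{11}$ by Remark \ref{facts}.(4). So $L$ satisfies (c) by Lemma \ref{local}. The saturated sublattices of $L$ which contain an ample class then satisfy (a), (b) and (c), and they have every rank from $1$ to $21-\sigma$.
\end{proof}

\section{Application 2: K3 surfaces over number fields}\label{secnf}
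Let $k=\overline\F_p$. Let $\mathbb C_p$ be the completion of an algebraic closure of $W[1/p]$, with valuation ring $\cO_{\mathbb C_p}$. We use two results of Maulik and Poonen for a smooth proper family over an irreducible separated $\fo$-scheme $V$ of finite type.
\begin{itemize}
\item The points of $V(\cO_{\mathbb C_p})$ at which the fiber over $\mathbb C_p$ has a larger Picard number than the geometric generic fiber form a nowhere dense set (Theorem 1.7 of \cite{MP}).
\item Specialization of N\'eron--Severi groups between geometric points of characteristic zero is injective with torsion-free cokernel (Proposition 3.6 of \cite{MP}).
\end{itemize}

\begin{Thm}\label{nf}
Let $X$ be a K3 surface over $\overline\F_p$, and let $L\subseteq N$ satisfy {\upshape(a)}, {\upshape(b)} and {\upshape(c)}. Then there is a K3 surface over a number field, with a smooth projective model at a prime above $p$, whose geometric special fiber is $X$ and whose geometric Picard group specializes onto $L$.
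\end{Thm}

\begin{proof}
Choose an affine \'etale chart $\cU$ of $\cM_L\otimes\Z_{(p)}$ over which the family is projective, with a point $u\in\cU(k)$ representing $(X,L)$. The lift of Theorem \ref{class} gives a point $b_0\in\cU(\fo)$ reducing to $u$. Let $V$ be an irreducible component of $\cU\otimes\fo$ containing the section $b_0$. The Picard group of the geometric generic fiber over $V$ contains $L$, and it injects into the one at $b_0$. So it equals $L$.

The points of $V(\cO_{\mathbb C_p})$ which reduce to $u$ form a nonempty open set. By the two results above, it has a nonempty open subset on which the Picard group is $L$. The variety $V_{\mathbb C_p}$ is a union of irreducible components of $\cU_{\mathbb C_p}$, and these are defined over $\overline\Q$. Hence the $\overline\Q$-points are $p$-adically dense in $V(\mathbb C_p)$. Any such point in our open subset is defined over the localization of a ring of integers at a prime above $p$, and gives the required model.
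\end{proof}

\begin{Cor}\label{nfcor}
A finite abelian group is the torsion in the cokernel of specialization for some K3 surface over a number field, with a smooth projective model at a prime above $p$, if and only if it is a $p$-group with at most $11$ generators.
\end{Cor}

\begin{proof}
Necessity follows from Theorems \ref{class} and \ref{ss}.(1) after base change. Supersingular K3 surfaces exist over $\overline\F_p$ for every $p$ (cf. \cite{RS}). Sufficiency therefore follows from Theorems \ref{ss}.(1) and \ref{nf}.
\end{proof}

\end{document}
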